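\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\w}{\widetilde}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
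\setlist[enumerate]{label=\normalfont(\roman*)}

\title{\textbf{Anticanonical geometry of moduli spaces of rank-two sheaves on del Pezzo surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the anticanonical base scheme of every moduli space of rank-two sheaves on an anticanonically polarised del Pezzo surface $S$. Base points occur only when $K_S^2=1$ and $c_1\equiv K_S \bmod 2$. In that case the base scheme parametrises the sheaves which are pulled back from the quadric cone away from finitely many points, and the Bertini involution preserves every anticanonical divisor. This extends theorems of Xie on the Fano model $Y$ of the blow-up of $\pr^4$ in $8$ general points. We also answer Xie's questions about the fixed locus and the quotient of the Bertini involution of $Y$.
\end{abstract}

\section{Introduction}

A del Pezzo surface has an anticanonical base point only if its degree is one. For Fano fourfolds the corresponding picture is incomplete. H\"oring and Secci \cite{HS} study the case where the base locus is a surface, and Secci \cite{Se} has recently found a family of Picard number $9$ with base points. An earlier family with the same Picard number consists of moduli spaces of vector bundles. In this paper we explain where its base points come from, and we solve the same problem for all moduli spaces of rank two.

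Let $S$ be a smooth complex del Pezzo surface, and set $H=-K_S$ and $d=H^2$. Let $M_S(c_1,c_2)$ be the moduli space of rank-two torsion-free sheaves with Chern classes $c_1,c_2$ which are Gieseker semistable with respect to $H$. When $d=1$ we write
\[
M_c=M_S(H,c),\qquad Y=M_2 .
\]
For $c\geq2$, the variety $M_c$ is smooth of dimension $4c-4$. Following Mukai, Casagrande, Codogni and Fanelli \cite{CCF} studied $Y$ as the Fano model of the blow-up of $\pr^4$ in $8$ points. They showed that $|{-}K_Y|$ has a base curve. Xie \cite[Thm.~1.1]{Xie} proved that, for \emph{general} $S$, the base scheme is a reduced smooth rational curve. That proof uses the birational map to $\pr^4$ and computations in \texttt{Macaulay2}. We work directly with sheaves on $S$, and need neither a generality assumption nor a computer.

\medskip\noindent
{\bf A. The anticanonical system.}
For $d=1$, let $\phi\colon S\to\Sigma\subset\pr^3$ be the double cover of the quadric cone given by $|2H|$. Let $T$ be the spectrum of a local Artinian $\C$-algebra with residue field $\C$, for instance a point. We say that a sheaf on $S\times T$ \emph{comes from the cone} if, for some open set $V\subset\Sigma$ with finite complement, its restriction to $\phi^{-1}(V)\times T$ is the pull-back of a vector bundle on $V\times T$.

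\begin{thm}\label{main}
Let $S$ be any del Pezzo surface, and let $M=M_S(c_1,c_2)$ be non-empty.
\begin{enumerate}
\item The system $|{-}K_M|$ is base-point-free unless $d=1$ and $c_1\equiv K_S \bmod 2\Pic(S)$. In the exceptional case, $M\simeq M_c$ for some $c\geq 2$.
\item Let $\cB_c$ be the base scheme of $|{-}K_{M_c}|$. For $T$ as above, a morphism $T\to M_c$ factors through $\cB_c$ if and only if the corresponding family comes from the cone.
\item The scheme $\cB_c$ has exactly $\lfloor c/2\rfloor$ irreducible components, of dimensions $3c-2k-3$ for $1\leq k\leq c/2$. It is generically reduced along each of them, and it is smooth at every point given by a vector bundle. The scheme $\cB_2\subset Y$ is a smooth rational curve.
\end{enumerate}
\end{thm}

A closed subscheme is determined by its Artinian points, so (ii) describes the scheme structure everywhere. We do not know whether this structure is reduced at every point given by a sheaf that is not locally free. Our method does not cover rank at least three.

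The next statement removes the generality assumption from \cite[Cor.~1.2]{Xie}, and shows that this result does not extend to larger $c$.

\begin{cor}\label{smooth}
For every $S$ of degree one, a general member of $|{-}K_Y|$ is smooth. For $c\geq3$, every member of $|{-}K_{M_c}|$ is singular.
\end{cor}

\noindent
{\bf B. The Bertini involution.}
The covering involution $\iota$ of $\phi$ acts on $M_c$ by pull-back. For $c=2$ and $S$ general, the following is due to Xie \cite[Thms.~1.3, 1.5]{Xie}.

\begin{thm}\label{bertini}
For every $S$ of degree one and every $c\geq2$, the involution $\iota$ preserves each divisor in $|{-}K_{M_c}|$. The anticanonical map is generically finite onto its image, of degree $4$ if $c=2$ and of degree $2$ if $c\geq3$.
\end{thm}

Thus for $c\geq 3$ the Bertini involution is the covering involution of the anticanonical map.

For $c=2$, let $\mu\colon\w Y\to Y$ be the blow-up of the curve $R=\cB_2$, with exceptional divisor $\mathbb E$. Xie showed that the anticanonical image is a smooth quadric $Q\subset\pr^5$. The introduction of \cite{Xie} asks for the fixed locus of $\iota$ on $\w Y$, for a description of $\w Y/\iota$, and for the geometric meaning of $\w Y/\iota\to Q$. Let $B\subset S$ be the ramification curve of $\phi$, which has genus $4$.

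\begin{thm}\label{quotient}
Let $S$ be any del Pezzo surface of degree one.
\begin{enumerate}
\item There is a birational morphism $\kappa\colon S^{[2]}\to Y$ from the Hilbert scheme of two points. The anticanonical image $Q$ is the Grassmannian of lines in $\pr^3$, and for general $Z$ the point $\kappa(Z)$ is sent to the line spanned by $\phi(Z)$.
\item The fixed locus of $\iota$ is $R\sqcup\Sym^2B$ on $Y$, and $\mathbb E\sqcup\Sym^2B$ on $\w Y$.
\item The quotient $\w Y/\iota$ is a weak Fano fourfold, smooth except for transversal $A_1$ singularities along $\Sym^2B$. Its anticanonical model is the double cover of $Q$ branched along the divisor of lines meeting the sextic curve $\phi(B)$.
\end{enumerate}
\end{thm}

\noindent
{\bf Plan.} Section \ref{prelim} recalls the theta functions attached to line bundles on curves in $|2H|$, and identifies them with anticanonical sections.

Section \ref{antican} proves Theorem \ref{main} and Corollary \ref{smooth}. We first classify the semistable bundles which are unstable on a general curve in $|2H|$. We use the Grauert--M\"ulich method \cite[Sect.~3.1]{HL}, in the spirit of Barth's restriction theorem \cite{Ba}. The infinitesimal version imitates the usual proof that the Penrose transform is injective. We then show that theta functions span $H^0(M_c,-K_{M_c})$, using Friedman's construction of bundles on elliptic surfaces \cite{Fr}. Such spanning statements belong to the setting of Le Potier's strange duality. For other cases, and for the computation of such dimensions by wall-crossing, see \cite{GY,Go}.

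Section \ref{involution} proves Theorems \ref{bertini} and \ref{quotient}.

\section{Preliminaries}\label{prelim}

\subsection{Theta functions and the anticanonical bundle}

Let $M=M_S(c_1,c_2)$. Let $G$ be a line bundle on a reduced curve $D\in|2H|$ with $\chi(G)=-H\cdot c_1$. Then $\chi(F\otimes G)=0$ for $F\in M$. For a flat family $\cF$ with these invariants over a scheme $T$, set
\[
\lambda(\cF)=\bigl(\det R\mathrm{pr}_{T*}(\cF\otimes^L G)\bigr)^{-1}.
\]
Up to isomorphism this does not depend on $G$, since all such $G$ have the same class in $K(S)$. The construction descends to a line bundle $\cL$ on $M$ \cite[Thm.~8.1.5]{HL}.

If no member of $\cF$ has an associated point on $D$, the direct image is locally represented by a square matrix. Its determinant is a section $\theta_G$ of $\lambda(\cF)$, which vanishes at $F$ exactly when $H^0(F\otimes G)\neq0$. The resulting sections $\theta_G\in H^0(M,\cL)$, defined up to scalars, are the \emph{theta functions}. They vary algebraically with $(D,G)$, and $G$ deforms with $D$. Hence their span does not change if we restrict $D$ to a dense open subset of $|2H|$.

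The next lemma is well known on the stable locus, at least up to torsion \cite[Sect.~8.3]{HL}.

\begin{lem}
The space $M$ is normal, and $\cL\simeq\ol_M(-K_M)$.
\end{lem}
\begin{proof}
Write $M$ as the quotient by $\mathrm{PGL}_N$ of an open subset $\mathcal R$ of a Quot scheme. Since $\Ext^2(F,F)=\Hom(F,F(-H))^\vee=0$ for semistable $F$, the scheme $\mathcal R$ is smooth and $M$ is normal.

As $S$ has a full exceptional collection, the equivariant $K$-class of the universal quotient $\cF$ has the form $\sum a_j\boxtimes e_j$ with $e_j\in K(S)$. Riemann--Roch gives $\chi(F,e)-\chi(e,F)=\chi(e\otimes^L G)$. Therefore
\[
\omega_{\mathcal R}\simeq\det R\mathrm{pr}_{*}R\sHom(\cF,\cF)\simeq\bigotimes_j(\det a_j)^{\chi(F,e_j)-\chi(e_j,F)}\simeq\lambda(\cF)^{-1}
\]
equivariantly. This proves the claim on the stable locus. It remains to extend the isomorphism in codimension one.

A point $A\oplus A$ is isolated if $A$ is a line bundle, and the other points of this form lie in codimension at least two. Consider a polystable point $A_1\oplus A_2$ with $A_1\not\simeq A_2$. Both $\Ext^1(A_1,A_2)$ and $\Ext^1(A_2,A_1)$ have dimension $m=l_1+l_2-1-\gamma^2/2$. Here $l_i$ is the length of $A_i^{\vee\vee}/A_i$ and $\gamma=c_1(A_1)-c_1(A_2)\in H^\perp$. The Luna slice is $\C^k\times\C^m\times\C^m$, on which $\C^*$ acts with weights $0,1,-1$.

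If $m\geq2$, the strictly semistable locus has codimension $2m-1\geq3$. If $m=1$, contracting the invariant form $da\wedge db$ with the generator of the action gives $d(ab)$, so the isomorphism extends. Finally, let $m=0$. Then $\gamma\neq0$, because $\gamma=0$ forces $l_1=l_2$. Hence $\gamma^2=-2$ and $l_1=l_2=0$, and the point is isolated.
\end{proof}

We will use Raynaud's theorem \cite[Prop.~1.6.2]{Ra}: a semistable rank-two bundle with $\chi=0$ on a smooth curve has no sections after a general twist of degree zero. Thus
\begin{equation}\label{raynaud}
\text{if $F$ is a base point of $|\cL|$, then $F|_D$ is not semistable for general $D\in|2H|$.}
\end{equation}

\subsection{The surface of degree one and its Bertini involution}

Let $d=1$; see \cite[Sect.~8.8]{Do} for the following facts. Let $p$ be the base point of $|H|$, and $\varepsilon\colon\w S\to S$ its blow-up, with exceptional curve $\sigma$. The elliptic fibration $\pi\colon\w S\to\pr^1$ has integral fibres of class $f=H-\sigma$. On a fibre $C$ we also write $p$ for the origin $C\cap\sigma$, and $\iota$ acts as $-1$.

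The fixed locus of $\iota$ on $S$ is $\{p\}\sqcup B$, and $\phi(B)$ is a canonical curve of genus $4$. The quotient of $\w S$ is a double cover $\psi\colon\w S\to\FF_2$ with $\psi^*e=2\sigma$, where $e$ is the negative section. We also write $f$ for the fibre class of $\FF_2$. Since $\pi_*\ol(2\sigma)=\ol\oplus\ol(-2)$, the space
\[
\sU_k=H^0(\w S,2\sigma+kf)=\psi^*H^0(\FF_2,e+kf)
\]
has dimension $2k$ for $k\geq1$. For $k\geq2$ the system $|\sU_k|$ is base-point-free and big. The systems $|2\sigma+f|$ and $|4\sigma+2f|$ both have fixed part $2\sigma$.

A smooth curve $D\in|2H|$ avoids $p$ and has genus two. It is a double cover of a conic $\Gamma\simeq\pr^1$, with $K_D=\ol_D(H)=\phi^*\ol_{\pr^1}(1)$ and $\phi_*\ol_D=\ol\oplus\ol(-3)$.

We always remove the vertex from the open sets $V\subset\Sigma$. A vector bundle on $\phi^{-1}(V)\times T$ is then a pull-back exactly when it has an $\iota$-linearisation which is the identity over $B$: averaging gives invariant local frames. We call such a linearisation \emph{good}. The good linearisation of $\ol_S(H)$ fixes $H^0(S,H)$, so it acts by $-1$ on the fibre at $p$.

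\subsection{The moduli spaces $M_c$}

Since $c_1\cdot H=1$, every sheaf in $M_c$ is slope stable and there is a universal family. We have $\chi(F)=3-c$ and $-h^1(F(-H))=\chi(F(-H))=2-c$. So $M_c$ is empty for $c\leq1$, and every sheaf in $M_2$ is locally free. The line bundles $G$ defining theta functions on $M_c$ have degree zero.

The smooth projective variety $M_c$ is irreducible \cite[Thm.~III]{Gom}. This also follows from \cite{Be}, by which its cohomology ring is generated by the K\"unneth components of the Chern classes of the universal family.

The scheme of quotients of length $l$ of a rank-two bundle on $S$ is irreducible of dimension $3l$ \cite[Thm.~6.A.1]{HL}. Hence the sheaves $F\in M_c$ with $F^{\vee\vee}/F$ of length $l$ lie in codimension at least $l$. Those which are singular (that is, not locally free) somewhere on a given curve lie in codimension at least two.

\begin{lem}\label{langton}
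Let $\cF$ be a flat family of torsion-free sheaves over a smooth variety, with general member in $M_c$. Then every $s\in H^0(M_c,\cL)$ pulls back to a regular section of $\lambda(\cF)$. This section vanishes on every divisor parametrising unstable sheaves.
\end{lem}
\begin{proof}
Localise at the generic point $0$ of such a divisor. By Langton's theorem \cite[Thm.~2.B.1]{HL}, the special fibre becomes stable after finitely many steps $\cF'=\ker(\cF\to A)$. Here $A$ is a torsion-free rank-one quotient of the special fibre with $c_1(A)\cdot H\leq0$. At each step $\lambda(\cF)=\lambda(\cF')(k\cdot0)$, where $k=-\chi(A\otimes G)=1-2c_1(A)\cdot H>0$. The section is regular for the last family, so it is regular and vanishes at $0$ for the first.
\end{proof}

\section{The anticanonical linear system}\label{antican}

\subsection{Restriction to bianticanonical curves}

Let $W\subset|2H|$ be a dense affine open set of smooth curves, which we shrink when necessary. Let $\mathcal D\subset S\times W$ be the universal curve, with projection $q\colon\mathcal D\to S$. The fibres of $q$ are open subsets of projective spaces, and its image has finite complement. For a vector bundle $F$ on $S$ there is a natural connection $\nabla\colon q^*F\to q^*F\otimes\Omega_q$ along these fibres. Horizontal sections and subbundles descend to $q(\mathcal D)$. For $D\in W$ we have
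\[
T_q|_D=\ker\bigl(H^0(\ol_D(D))\otimes\ol_D\to\ol_D(D)\bigr).
\]

\begin{prop}\label{restriction}
Let $F$ be a slope semistable rank-two bundle on a del Pezzo surface $S$. Suppose that $F|_D$ is not semistable for general $D\in|2H|$. Then $d=1$. After twisting $F$ by a line bundle, we have $c_1(F)=H$ and $F|_D\simeq K_D\oplus\ol_D$ for general $D$, and $F$ comes from the cone.
\end{prop}
\begin{proof}
Let $0\to\cA\to q^*F\to\cA'\to0$ be the relative Harder--Narasimhan filtration. Its second fundamental form
\[
\beta\colon T_q\to\sHom(\cA,\cA')
\]
is non-zero, since otherwise $\cA$ would descend and destabilise $F$. The degree of $F|_D$ is even, so $\sHom(\cA,\cA')|_D$ has degree at most $-2$.

The curve $D$ has genus $d+1$, and $\deg\ol_D(D)=4d\geq 2g(D)$. In this range the kernel bundle $T_q|_D$ is semistable \cite[Thm.~1.2]{Bu}. Its slope is $-4d/(3d-1)$, which is at most $-2$ only if $d=1$. In that case $T_q|_D=\phi^*\ol(-1)^{\oplus2}=(K_D^{-1})^{\oplus2}$, and we get $\sHom(\cA,\cA')|_D\simeq K_D^{-1}$.

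The variety $\mathcal D$ is open in a projective bundle over $S$ whose $\ol(1)$ comes from $|2H|$. So $\cA|_D$ is the restriction of a fixed line bundle on $S$. After a twist, we may assume that $\cA|_D=K_D$ and $\cA'|_D=\ol_D$. Then $N=\det F(-H)$ is trivial on a general $D$. By semicontinuity $N$ has a non-zero section on every union of two curves of $|H|$. As $N\cdot H=0$, it is trivial on a general curve of $|H|$. The fibres of $\pi$ are integral, so $\varepsilon^*N$ is a multiple of $f$. Intersecting with $\sigma$ shows that $N$ is trivial. Thus $c_1(F)=H$.

Let $a$ be a section of $q^*F(-H)$ generating $\cA(-H)$. Since $\Omega_q|_D=K_D^{\oplus2}$, the derivative $\nabla a$ gives two sections of $F|_D$. Their images in $\cA'|_D=\ol_D$ are the two components of $\beta$. One of them is non-zero, so $F|_D\simeq K_D\oplus\ol_D$.

Shrinking $W$, we obtain an isomorphism $q^*F\simeq q^*(\ol(H)\oplus\ol)$. The good linearisation of $\ol(H)\oplus\ol$ gives an $\iota$-linearisation $\rho$ of $q^*F$. The natural connection of $q^*(\ol(H)\oplus\ol)$ is $\rho$-invariant, and it differs from $\nabla$ by a section of $\sEnd(q^*F)\otimes\Omega_q$. On $D$ this bundle is, equivariantly, the pull-back of a sum of line bundles of degree at most $2$ on $\pr^1$. Since $\phi_*\ol_D=\ol\oplus\ol(-3)$, all its sections are invariant. Hence $\nabla$ is invariant, which means that $\rho$ is horizontal. So $\rho$ descends to a good linearisation of $F$ on $q(\mathcal D)$.
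\end{proof}

Conversely, let $F\in M_c$ satisfy $F|_U=\phi^*E$, where $U=\phi^{-1}(V)$ and $V\subset\Sigma$ has finite complement. On a general conic $\Gamma$ the bundle $E$ has degree one, so it is unstable. Proposition \ref{restriction}, applied to $F^{\vee\vee}$, gives
\begin{equation}\label{splitting}
E|_\Gamma\simeq\ol(1)\oplus\ol,\qquad F|_D\simeq K_D\oplus\ol_D .
\end{equation}
The scheme structure of $\cB_c$ is controlled by the following lemma, in which $\sEnd_0$ denotes traceless endomorphisms.

\begin{lem}\label{penrose}
In this situation, let $\eta\in H^1(U,\sEnd_0F)$ be anti-invariant under $\iota$. If the image of $\eta$ in $H^1(D,\sHom(K_D,\ol_D))$ vanishes for general $D$, then $\eta=0$.
\end{lem}
\begin{proof}
Write $\phi_*\ol_U=\ol_V\oplus\mathcal N$ and $\cV=\sEnd_0E\otimes\mathcal N$, so that $\eta\in H^1(V,\cV)$. Let $\bar q\colon\mathcal G\to V$ be the universal conic over $W$. It satisfies $\Omega_{\bar q}|_\Gamma=\ol(1)^{\oplus2}$. The subbundles $\ol(1)\subset E|_\Gamma$ form a subbundle of $\bar q^*E$. Since $F$ is stable, we may assume that its second fundamental form $\beta$ is non-zero on every $\Gamma$. This subbundle induces a filtration
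\[
0\subset\cV_1\subset\cV_0\subset\cV_{-1}=\bar q^*\cV,\qquad \gr_i|_\Gamma\simeq\ol(i-3).
\]
For $i=0,1$ we have $\nabla\cV_i\subset\cV_{i-1}\otimes\Omega_{\bar q}$. The induced map $\beta_i\colon\gr_i\to\gr_{i-1}\otimes\Omega_{\bar q}$ is the bracket with $\beta$. On each $\Gamma$ it is a non-zero map $\ol(i-3)\to\ol(i-3)^{\oplus2}$, hence a split injection. Since $W$ is affine, $\beta_i$ is injective on $H^1(\mathcal G,-)$.

All the bundles $\gr_i$ and $\gr_i\otimes\Omega_{\bar q}$ are negative on $\Gamma$, so they have no sections. Therefore the filtrations of $\bar q^*\cV$ and $\bar q^*\cV\otimes\Omega_{\bar q}$ induce inclusions on $H^1$. By hypothesis $\bar q^*\eta\in H^1(\cV_0)$. As a pull-back, this class satisfies $\nabla\bar q^*\eta=0$. The injectivity of $\beta_0$ gives $\bar q^*\eta\in H^1(\cV_1)$, and then that of $\beta_1$ gives $\bar q^*\eta=0$.

The extension of $\ol_V$ by $\cV$ defined by $\eta$ thus splits on $\mathcal G$. The splitting is horizontal, because $H^0(\bar q^*\cV\otimes\Omega_{\bar q})=0$. It descends to $\bar q(\mathcal G)$, and extends over the finitely many remaining points of $V$.
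\end{proof}

\subsection{Generation by theta functions}

From now on $d=1$, except in the proof of Theorem \ref{main}(i). The aim of this subsection is the following result.

\begin{prop}\label{span}
The space $H^0(M_c,\cL)$ is spanned by theta functions, and has dimension $\sum_{k=2}^c\binom{2k}{2}$.
\end{prop}

We use the parametrisation of \cite{Fr}. We give the details, since we need to control it in codimension one.

As $R^1\pi_*\ol(-\sigma)=\ol(-1)$, there is an extension
\[
0\to\ol(f)\to F_0\to\ol(\sigma)\to0
\]
on $\w S$ which is non-split on every fibre. Let $J\subset\w S$ be the smooth locus of $\pi$, whose complement is finite. For $x\in J$ on a fibre $C$, set $\xi_x=\ol_C(p-x)$. Because the extension is non-split, $\Hom(\xi_x,F_0|_C)$ is one-dimensional and its generator embeds $\xi_x$ as a subbundle. For $x\neq x'$ on a smooth fibre $C$, the determinant of
\begin{equation}\label{pair}
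\xi_x\oplus\xi_{x'}\to F_0|_C
\end{equation}
is a non-zero section of $\ol_C(x+x'-p)$. It has one zero, and this zero is $p$ exactly when $x'=\iota x$.

We have $F_0|_\sigma=\ol(1)\oplus\ol(-1)$. The lines $\xi_x|_p$ define a morphism $\nu\colon J\to\FF_2$ over $\pr^1$, where the tautological subbundle on $\FF_2$ is $\ol(-e-f)$. By \eqref{pair}, $\nu$ has degree two. Moreover $\nu(x)\in e$ only for $x\in\sigma$. Hence $\nu^*e=2\sigma$ and $\nu^*H^0(e+kf)=\sU_k$.

On the divisor $\cC=J\times_{\pr^1}\w S\subset J\times\w S$, the $\xi_x$ form a line subbundle $\cP$ of the pull-back of $F_0$. It has the form $\ol_\cC(-\Delta)\otimes(N\boxtimes\ol(\sigma))$, where $\Delta$ is the diagonal and $N\in\Pic J$. Restricting to $J\times_{\pr^1}\sigma$ gives $-\sigma+N-f=-2\sigma-f$. So $N=-\sigma$.

The preimage of $\cP(\cC)$ in $F_0(\cC)$ is an extension of $\cP(\cC)$ by $F_0$. Put $n=2c-2$, pull back this extension class along the $n$ projections $J^n\to J$, add the results, and twist by $(1-c)f$. We obtain a flat family $\w\cF$ on $J^n\times\w S$ with members
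\begin{equation}\label{family}
0\to F_0((1-c)f)\to\w F_x\to\bigoplus_{i=1}^n\xi_{x_i}\to0,\qquad x=(x_1,\dots,x_n).
\end{equation}
They have $c_1=H$ and $\chi=3-c$. We note three properties.
\begin{enumerate}[label=(\alph*)]
\item If the $x_i$ lie on distinct fibres, then $\w F_x$ is locally free.
\item Suppose that $x_1\neq x_2$ lie on a smooth fibre which contains no other $x_i$. Then $\w F_x\subset\w F_{(x_3,\dots,x_n)}$, with quotient the cokernel of \eqref{pair}, which has length one.
\item If $x_1=x_2$, then $\xi_{x_1}$ is a direct summand of $\w F_x$.
\end{enumerate}
We define $\lambda(\w\cF)$ using a smooth curve $D\in|2H|$. For a basis $u_1,\dots,u_{2k}$ of $\sU_k$, put $\delta_k=\det(u_j(x_i))$. This is a section of $\ol(2\sigma+kf)^{\boxtimes2k}$ on $J^{2k}$.

\begin{lem}\label{model}
\begin{enumerate}
\item $\lambda(\w\cF)\simeq\ol(4\sigma+(2c-1)f)^{\boxtimes n}$.
\item There is an open set $J^\circ\subset J^n$, with complement of codimension at least two, over which the sheaves $F_x=\varepsilon_*\w F_x$ form a flat family of torsion-free sheaves. For $x\in J^\circ$, the sheaf $F_x$ is singular at $p$ if and only if $\delta_{c-1}(x)=0$.
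\item The map $x\mapsto F_x$ induces a birational map $\Sym^nJ\dashrightarrow M_c$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) In $K$-theory, $\ol_\cC(\cC-\Delta)=\ol(\cC)-\ol-\ol_\Delta(\cC)$, and $\ol(\cC)=\ol(f)\boxtimes\ol(f)$. Take $G=\ol_D$. We have $\chi(\ol_D(kf))=2k-1$ and $D\cap\sigma=\emptyset$. So the $i$-th summand of \eqref{family} contributes
\[
(3-2c)(f-\sigma)+(1-2c)\sigma-D=-4\sigma-(2c-1)f
\]
to the determinant of cohomology, on the $i$-th factor.

(ii) Let $x$ have at most two coordinates on any fibre. If two coordinates share a fibre, assume that the fibre is smooth and that they are neither equal nor conjugate under $\iota$. These conditions exclude a set of codimension at least two. By (a) and (b), $\w F_x$ is then torsion-free, and locally free along $\sigma$.

Restricting \eqref{family} to $\sigma$ gives
\[
H^0(\w F_x|_\sigma(-1))=\ker\Bigl(\bigoplus_i\xi_{x_i}|_p\to H^1(F_0|_\sigma(-c))\Bigr).
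\]
The map on the right is Serre dual to the evaluation of $H^0(F_0^\vee|_\sigma(c-2))=\sU_{c-1}$ at the points $x_i$. Hence
\begin{equation}\label{trivial}
\w F_x|_\sigma\simeq\ol^{\oplus2}\iff\delta_{c-1}(x)\neq0 .
\end{equation}
Every prime divisor of $J^n$ dominates $J^{n-1}$ under some projection, and $n-1$ general points impose independent conditions on $\sU_{c-1}$. So after removing a further set of codimension at least two, the only other splitting type is $\ol(1)\oplus\ol(-1)$. This defines $J^\circ$.

For both splitting types, $R^1\varepsilon_*\w F_x=0$ by the theorem on formal functions. Thus the direct image of $\w\cF$ is flat over $J^\circ$ and commutes with base change. If $\w F_x|_\sigma$ is trivial, then $F_x$ is locally free at $p$. Conversely, suppose that $F_x$ is locally free at $p$. Near $\sigma$, the map $\varepsilon^*F_x\to\w F_x$ is then an isomorphism off $\sigma$ between bundles of degree zero on $\sigma$. So it is an isomorphism along $\sigma$ too.

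(iii) For general $x$, the sheaf $F_x$ is a bundle with $c_1=H$ and $c_2=c$. Its restriction to a general $C\in|H|$ is the stable bundle $F_0|_C$, so $F_x$ is slope stable. The smooth fibres on which it is unstable are those containing the $x_i$, and the destabilising quotients are the $\xi_{x_i}$. So $F_x$ determines the set $\{x_i\}$. We conclude because $M_c$ is irreducible of dimension $2n$.
\end{proof}

By Lemmas \ref{langton} and \ref{model}, we may regard $H^0(M_c,\cL)$ as a space of sections of $\ol(4\sigma+(2c-1)f)^{\boxtimes n}$. Let $\mathsf K_c\subset H^0(M_c,\cL)$ be the subspace of sections vanishing at all sheaves which are singular at $p$.

\begin{lem}\label{kernel}
We have $\mathsf K_c=\delta_{c-1}\cdot\bigwedge^n\sU_c$, and this space is spanned by theta functions.
\end{lem}
\begin{proof}
For $k\geq2$, fix general values of all but one of the variables of $\delta_k$. What remains is the equation of a general member of $|\sU_k|$, which is reduced and irreducible. It follows that $\delta_k$ has a reduced divisor, and so does $\delta_k(\,\cdot\,,z,z')$ for general $z,z'\in J$.

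Let $s\in\mathsf K_c$. A general point of any component of $\{\delta_{c-1}=0\}$ gives a sheaf which is singular at $p$. So $s$ vanishes there, by assumption if the sheaf is stable and by Lemma \ref{langton} if it is not. For $c\geq3$ we conclude that
\[
s=\delta_{c-1}\,s'\quad\text{with } s'\in\sU_c^{\otimes n}.
\]
The same holds for $c=2$. Indeed, the divisor of $\delta_1$ is $2\sigma_1+2\sigma_2+J\times_{\pr^1}J$, where $\sigma_i$ is the pull-back of $\sigma$ from the $i$-th factor. Dividing $s$ by the equation of the last component leaves a section of $\ol(4\sigma+2f)^{\boxtimes2}$. Every such section vanishes on $2\sigma_1+2\sigma_2$.

Now take general points $z\in C$ and $z'\in C'$ on two general fibres. Let $G$ be the line bundle on the nodal curve $C+C'\subset S$ which restricts to $\xi_z^{-1}$ and $\xi_{z'}^{-1}$. If $F$ is singular at $p$, then $F\otimes G$ has depth zero at $p$, so it has a non-zero section. Thus $\theta_G\in\mathsf K_c$.

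Let the $x_i$ lie on distinct fibres other than $C$ and $C'$, with $\delta_{c-1}(x)\neq0$. Then $H^0(F_x\otimes G)\neq0$ exactly when the lines $\xi_z|_p$ and $\xi_{z'}|_p$ coincide in $F_x|_p$. This happens exactly when the modification of $\w F_x|_\sigma=\ol^{\oplus2}$ along these two lines is unbalanced. By \eqref{trivial} for $c+1$, the condition is $\delta_c(x,z,z')=0$.

By the first paragraph, the divisor of $\delta_c(\,\cdot\,,z,z')$ is reduced, and each of its components meets the open set of $x$ just considered. Comparing classes, we get
\[
\theta_G=\delta_{c-1}\cdot\delta_c(\,\cdot\,,z,z')
\]
up to a non-zero scalar. Evaluations at general points span $\sU_c^\vee$. So the sections $\delta_c(\,\cdot\,,z,z')$ span $\bigwedge^n\sU_c\simeq\bigwedge^2\sU_c^\vee$.

Finally, for any $s\in\mathsf K_c$ the quotient $s/\theta_G$ is a rational function on $M_c$. It is therefore symmetric in the $x_i$, and $s'$ is alternating.
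\end{proof}

\begin{proof}[Proof of Proposition \ref{span}]
For $c=2$ we have $H^0(Y,\cL)=\mathsf K_2$, and Lemma \ref{kernel} applies.

Let $c\geq3$, and let $P\to M_{c-1}$ be the reduced scheme of quotients $F\to\C_p$. Taking kernels gives a morphism $P\to M_c$, whose image is the set of sheaves singular at $p$. The two families on $P$ agree away from $p$. So the two pull-backs of $\cL$ agree, and so do those of $\theta_G$ when $G$ is supported away from $p$.

The morphism $P\to M_{c-1}$ is proper and surjective, its fibres are projective spaces, and $M_{c-1}$ is normal. Hence sections descend along it. We obtain an exact sequence
\[
0\to\mathsf K_c\to H^0(M_c,\cL)\to H^0(M_{c-1},\cL),
\]
in which $\theta_G$ is sent to $\theta_G$ for such $G$. By induction these span the last term. The result follows from Lemma \ref{kernel}, as $\dim\mathsf K_c=\binom{2c}2$.
\end{proof}

\subsection{The base scheme}

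\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
Part (i) follows from \eqref{raynaud} and Proposition \ref{restriction}, applied to $F^{\vee\vee}$.

For (ii), let $\cF$ be the family on $S\times T$, with closed fibre $F$. Suppose that $\cF$ comes from the cone. The bundle $\ol(1)\oplus\ol$ on $\pr^1$ is rigid. So by \eqref{splitting}, $\cF|_{D\times T}$ is the constant family $K_D\oplus\ol_D$ for general $D$. Since $H^0(K_D\otimes G)\neq0$ for every $G$ of degree zero on $D$, all these $\theta_G$ vanish on $T$. By Proposition \ref{span}, $T$ maps to $\cB_c$.

Conversely, suppose that $T$ maps to $\cB_c$. We argue by induction on the length of $T$. For length one, use \eqref{raynaud} and Proposition \ref{restriction}. In general, let $T'\subset T$ be a subscheme of colength one. By induction $\cF'=\cF|_{S\times T'}$ is a bundle with a good linearisation on $U\times T'$, for some $U=\phi^{-1}(V)$. Then $\cF$ and $\iota^*\cF$ are two liftings of $\cF'$ to $U\times T$. Their difference is an anti-invariant class $\eta\in H^1(U,\sEnd F)$. It is traceless, because both determinants are the constant family $\ol(H)$ and $H^0(U,\ol_U)=\C$.

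\medskip\noindent
\emph{Claim.} $\eta=0$.

Let $D$ be general. On $D\times T'$, the family $\cF'$ is equivariantly the constant family $K_D\oplus\ol_D$. Let $\zeta\in H^1(D,\sEnd F)$ be the difference between $\cF|_{D\times T}$ and the constant lifting. Then $\eta|_D=\zeta-\iota^*\zeta$. Let $\bar\zeta$ be the component of $\zeta$ in
\[
H^1(\sHom(K_D,\ol_D))=H^0(K_D^2)^\vee .
\]
For non-trivial $G\in\Pic^0D$, let $u_G$ span $H^0(F\otimes G)=H^0(K_D\otimes G)\simeq\C$. The cohomology of $\cF\otimes G$ is computed by the $1\times1$ matrix $\theta_G$, which is zero on $T$. So the constant section $u_G$ lifts from $T'$ to $T$. This means that $\bar\zeta\cup u_G=0$ in $H^1(G)$. In particular, $\bar\zeta$ annihilates $u_Gu_{G^{-1}}$.

If $K_D\otimes G=\ol_D(z+z')$, this product has divisor $z+\iota z+z'+\iota z'$. Such products span $H^0(K_D^2)=\Sym^2H^0(K_D)$. Thus $\bar\zeta=0$, and the claim follows from Lemma \ref{penrose}.

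\medskip
By the claim, the linearisation of $\cF'$ lifts to an isomorphism $\iota^*\cF\to\cF$ on $U\times T$. Since $F^{\vee\vee}$ is simple, its square is $1+t$, with $t$ in the ideal of $T'$. Multiplying by $1-t/2$ gives a linearisation. Over $B$ it is an involution which is the identity modulo nilpotents, so it is the identity. Hence $\cF$ comes from the cone.
\end{proof}

Let $R_c\subset\cB_c$ be the open subscheme of vector bundles.

\begin{lem}\label{Rc}
The scheme $R_c$ is empty for odd $c$. For even $c\geq2$, it is smooth and irreducible of dimension $2c-3$, and it is open in the fixed scheme of $\iota$ on $M_c$. The curve $R_2$ is projective and rational.
\end{lem}
\begin{proof}
Let $F\in R_c$, and let $\cF$ be a deformation of $F$ over an Artinian base. If $\cF$ comes from the cone, its linearisation extends over the missing points of $S$, so $\iota^*\cF\simeq\cF$. Conversely, any such isomorphism can be rescaled to a linearisation lifting the good one of $F$. This lifting is again good. Thus near $F$ the scheme $\cB_c$ equals the fixed scheme of $\iota$, which is smooth.

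The good linearisation of $F$ is unique, since $F$ is simple. It acts on $F|_p$ with determinant $-1$. So $F\simeq\ol\oplus\ol(H)$ equivariantly near $p$. The bundle $E=(\psi_*\varepsilon^*F)^\iota$ on $\FF_2$ therefore satisfies $E|_e\simeq\ol\oplus\ol(1)$, and there is an exact sequence
\[
0\to\psi^*E\to\varepsilon^*F\to\ol_\sigma\to0 .
\]
Hence $c_1(E)=f$. Comparing Euler characteristics gives $c=2c_2(E)$, so $c$ is even.

Conversely, let $E$ be a bundle with these Chern classes and this restriction to $e$. The preimage of $\ol_\sigma(1)\otimes\ol(\sigma)$ in $\psi^*E(\sigma)$ is trivial on $\sigma$, so it descends to a bundle $F$ on $S$. This construction works in families and is inverse to the previous one.

If $F$ is stable, then
\[
\Ext^2(E,E(-f))^\vee=\Hom(E,E(-2e-3f))\subset\Hom(F,F(-3H))=0 .
\]
Torsion-free sheaves on $\FF_2$ with this vanishing are called prioritary. For fixed rank and Chern classes, they form a smooth irreducible stack \cite[Prop.~2]{Wa}. Our bundles $E$ form an open substack of simple sheaves, in bijection with $R_c$. So $R_c$, if non-empty, is irreducible of dimension $1-\chi(E,E)=2c-3$.

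Let $Z'\subset\FF_2$ consist of $c/2$ general points, and let $Z\subset S$ be its preimage. As $|K_{\FF_2}+f|=\emptyset$, Serre's construction gives a bundle $0\to\ol\to E\to I_{Z'}(f)\to0$. It satisfies $E|_e\simeq\ol\oplus\ol(1)$. Since $c_2(F)=c$ is the length of $Z$, the corresponding bundle $F$ is an extension
\begin{equation}\label{serre}
0\to\ol_S\to F\to I_Z(H)\to0 .
\end{equation}
A line bundle of positive degree has no non-zero map to $\ol_S$ or to $I_Z(H)$. So $F$ is stable and $R_c\neq\emptyset$.

Finally, $R_2=\cB_2$ is projective. For $c=2$, the sequence \eqref{serre} gives $h^0(F)\leq2$, so a given $F$ arises from at most a one-parameter family of $Z$. Thus $\FF_2$ dominates $R_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By (ii) and Lemma \ref{Rc}, the base locus is the disjoint union of the sets
\[
\cB_{c,k}=\{F\in M_c\mid F^{\vee\vee}\in R_{2k}\},\qquad 1\leq k\leq c/2 .
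\]
The relative scheme of quotients of length $c-2k$ over $R_{2k}$ maps bijectively onto $\cB_{c,k}$. So $\cB_{c,k}$ is irreducible of dimension $4k-3+3(c-2k)=3c-2k-3$.

The length of $F^{\vee\vee}/F$ is upper semicontinuous. Hence the closure of $\cB_{c,k}$ does not meet $\cB_{c,k'}$ for $k'>k$. For dimension reasons, it does not contain $\cB_{c,k'}$ for $k'<k$. These closures are therefore the irreducible components.

Let $F\in\cB_{c,k}$ be general. Its singular set $Z$ consists of $c-2k$ distinct points, and $Z\cap\iota Z=\emptyset$. Let $\cF$ be a deformation of $F$ given by a morphism $T\to\cB_c$, with $T$ Artinian. On a punctured neighbourhood of $Z$, the family $\cF$ is isomorphic to $\iota^*\cF$, which is locally free along $Z$. Hence the direct image of $\cF|_{(S\smallsetminus Z)\times T}$ is a vector bundle on $S\times T$. This bundle comes from the cone, so it defines a morphism $T\to R_{2k}$. The natural map from $\cF$ to it is injective on the closed fibre, so its cokernel is flat over $T$.

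Thus $T\to M_c$ factors through the relative Quot scheme over $R_{2k}$, which is smooth at the point in question. It follows that any local function vanishing on the base locus vanishes on $T$. So $\cB_c$ is reduced at $F$. The other assertions are in Lemma \ref{Rc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
By Theorem \ref{main}, the differentials of the sections of $\cL$ generate the rank-three bundle $\cV_0=N_{R/Y}^\vee\otimes\cL$ on the curve $R$. A general one vanishes nowhere. Together with Bertini's theorem, this proves the first assertion. Since $Y$ is Fano \cite[Prop.~1.6]{CCF}, we also have $\deg\cV_0=2\,\cL\cdot R+2>0$.

Let $k=c-2\geq1$. Let $P$ parametrise a bundle $F\in Y$, distinct points $z_1,\dots,z_k\in S$, and quotients $F\to\C_{z_i}$. It is a $(\pr^1)^k$-bundle over an open subset of $Y\times S^k$. Taking kernels gives a morphism $h\colon P\to M_c$. As in the previous proof, a deformation of these data is recovered from the deformation of the kernel. So $h$ is an immersion, with normal bundle $N_h$ of rank $k$.

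Set $A=\ol(2H)^{\boxtimes k}$. The definition of $\lambda$ shows that $h^*\cL$ is the pull-back of $\cL\boxtimes A$. So each $s\in H^0(M_c,\cL)$ induces a section $\bar s$ of $\cL\boxtimes A$ on $Y\times S^k$. It vanishes on $R\times S^k$ by Theorem \ref{main}(ii). Its differential $d\bar s$ is a section of $\cV_0\boxtimes A$ on $R\times S^k$.

For $s=\theta_G$ with $D$ smooth, we have $\bar s=\theta_G\boxtimes t_D^{\boxtimes k}$, where $t_D$ is an equation of $D$. The theta functions whose curves avoid given points span $H^0(Y,\cL)$. Hence the sections $d\bar s$ generate $\cV_0\boxtimes A$. Moreover
\[
c_3(\cV_0\boxtimes A)=c_1(\cV_0)\,c_1(A)^2+c_1(A)^3\neq0 .
\]
So for general $s$, the zero locus of $d\bar s$ is non-empty of codimension three, and it meets the diagonals properly. Choose a zero $(F,z_1,\dots,z_k)$ with distinct $z_i$, and let $\Phi\simeq(\pr^1)^k$ be the fibre of $P$ over it.

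Along $\Phi$, the differential $ds$ vanishes on $T_P$. It is therefore a section of $N_h^\vee|_\Phi$, as $h^*\cL$ is trivial on $\Phi$. The family over $\Phi$ has class $[F]-\sum[\ol_i(1)\boxtimes\C_{z_i}]$. So, modulo trivial bundles, $T_{M_c}|_\Phi$ has class $2\sum([\ol_i(1)]+[\ol_i(-1)])$, and its total Chern class is $1$. Thus $c(N_h|_\Phi)=c(T_\Phi)^{-1}$, which gives $c_k(N_h^\vee|_\Phi)=2^k\neq0$. Hence $ds$ vanishes somewhere on $\Phi$. A general member of $|\cL|$ is singular, and therefore every member is.
\end{proof}

\section{The Bertini involution}\label{involution}

\subsection{Action on the anticanonical system}

\begin{proof}[Proof of Theorem \ref{bertini}]
Let $G$ have degree zero on a smooth curve $D\in|2H|$. Since $\iota^*G\simeq G^{-1}$, the involution exchanges the zero schemes of $\theta_G$ and $\theta_{G^{-1}}$. If $F$ is locally free along $D$, then $F^\vee\otimes K_D\simeq F|_D$. By relative Serre duality, the two zero schemes agree on the locus of such $F$. Its complement has codimension at least two, so they agree everywhere.

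Each non-zero $\theta_G$ is thus a fixed point of $\iota$ on the projective space $|\cL|$. These points form an irreducible set, and they span $|\cL|$ by Proposition \ref{span}. The fixed locus of a non-trivial involution of a projective space consists of two disjoint linear subspaces. So $\iota$ acts trivially on $|\cL|$.

By Lemma \ref{kernel}, the subsystem $\mathsf K_c$ defines the map
\begin{equation}\label{grass}
M_c\dashrightarrow\Gr(2,\sU_c),\qquad F_x\mapsto\{u\in\sU_c\mid u(x_1)=\dots=u(x_n)=0\}.
\end{equation}
Since $(e+cf)^2=n$, the pencil through $n$ general points of $\FF_2$ has exactly these base points. So \eqref{grass} is birationally the map $\Sym^n\w S\to\Sym^n\FF_2$, of degree $2^n$. For $c=2$ it is the anticanonical map, which therefore has degree $4$.

Let $c\geq3$. By Galois theory, the function field of the anticanonical image is the fixed field in $\C(J^n)$ of a group $N\rtimes\mathfrak S_n$, where $N\subset\langle\iota\rangle^n$ is stable under permutations. The degree of the map is $|N|$. It is at least $2$, since $\iota$ acts non-trivially on $M_c$: it moves a sheaf whose only singular point is general.

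Suppose that $|N|>2$. Then $N$ contains an element whose entries are not all equal. Its product with a suitable permutation of itself has exactly two non-trivial entries. Hence $N$ contains $\tau=(1,\iota,\iota,1,\dots,1)$.

Choose $G$ on a smooth curve with $\theta_G\neq0$ on $M_{c-1}$. The family $\w\cF$ defines $\theta_G$ on the whole of $J^n$. The divisors of the sections in $\mathsf K_c$ are $\tau$-invariant, so the divisor of $\theta_G$ is $\tau$-invariant too. By property (c) of \eqref{family}, it contains the locus $x_2=x_1$. Hence it contains the locus $x_2=\iota x_1$. But at a general point of this locus, property (b) shows that $\w F_x$ agrees with $\w F_{(x_3,\dots,x_n)}$ away from $\sigma$. So $\theta_G$ does not vanish there, a contradiction.
\end{proof}

\subsection{The fixed locus and the quotient for the Fano model $Y$}

\begin{proof}[Proof of Theorem \ref{quotient}]
(i) For $Z\in S^{[2]}$ we have $\Ext^1(I_Z(H),\ol_S)=H^1(I_Z)^\vee\simeq\C$. The Cayley--Bacharach condition for $|H+K_S|=|\ol_S|$ holds trivially. So the non-split extension \eqref{serre} is a vector bundle $F_Z$ \cite[Thm.~5.1.1]{HL}, and it is stable as in Lemma \ref{Rc}. The universal extension defines an $\iota$-equivariant morphism $\kappa\colon S^{[2]}\to Y$.

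Every $F\in Y$ has $\chi(F)=1$ and $H^2(F)=0$, so it has a non-zero section. By stability, any such section has isolated zeros. Hence $\kappa$ is surjective, and its fibre over $F$ consists of the zero schemes of sections of $F$. We have $h^0(F_Z)=1+h^0(I_Z(H))$. So the fibre through $Z$ is a point unless $Z$ lies on a curve of $|H|$. In particular, $\kappa$ is birational.

For general $x=(x_1,x_2)$, the section $\ol\subset F_0(-f)\subset\w F_x$ vanishes at $x_i$, because at that point it lies in $\xi_{x_i}$. Thus $F_x=F_Z$ for $Z=\{x_1,x_2\}$. Since $\sU_2=H^0(S,2H)=H^0(\pr^3,\ol(1))$, the map \eqref{grass} sends $F_Z$ to the pencil of planes containing $\phi(Z)$. This proves (i).

(ii) If $\iota^*F\simeq F$, an eigenvector in $H^0(F)$ has an invariant zero scheme. So the fixed locus on $Y$ is the image of the fixed locus on $S^{[2]}$. The latter is the union of three sets:
\[
\overline{\{z+\iota z\mid z\neq\iota z\}},\qquad \{p+b\mid b\in B\},\qquad \Sym^2B .
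\]
The first contains all non-reduced invariant subschemes which do not lie on $B$. It is mapped onto $R$, by the construction in Lemma \ref{Rc}.

Let $Z$ lie on a smooth curve $C\in|H|$, and let $F'$ be the kernel of $H^0(\ol_C(Z))\otimes\ol_S\to\ol_C(Z)$. Each $Z'\in|Z|$ gives an exact sequence $0\to\ol_S(-H)\to F'\to I_{Z'}\to0$. So $F_{Z'}\simeq F'(H)$, and $\kappa$ is constant on the pencil $|Z|$. The set $B\cap C$ consists of the three points $b,b',b''$ of order two, and $p+b\sim b'+b''$. Hence the image of the second set lies in $\kappa(\Sym^2B)$.

The fixed locus on $Y$ is therefore $R\cup\kappa(\Sym^2B)$. It is smooth, and $R$ is one of its connected components by Lemma \ref{Rc}. A general pair of points of $B$ lies on no curve of $|H|$. So $\Sym^2B\to\kappa(\Sym^2B)$ is a birational morphism of smooth surfaces. As $B$ is not hyperelliptic, $\Sym^2B$ embeds in the Jacobian of $B$ and contains no rational curve. The morphism is thus an isomorphism. Finally, $\iota$ acts by $-1$ on $N_{R/Y}$, so its lift to $\w Y$ fixes $\mathbb E$ pointwise.

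(iii) The description of the singularities follows from (ii). Let $\varpi\colon\w Y\to\bar Y=\w Y/\iota$ be the quotient map. By Theorems \ref{main} and \ref{bertini}, the system $|\mu^*(-K_Y)-\mathbb E|$ defines a morphism $g\circ\varpi$, where $g\colon\bar Y\to Q$ has degree two. We have
\[
\varpi^*K_{\bar Y}+\mathbb E=K_{\w Y}=\mu^*K_Y+2\mathbb E,
\]
so $-K_{\bar Y}\sim_{\mathbb Q}g^*\ol_Q(1)$. This divisor is nef and big, and the anticanonical model is the normalisation of $Q$ in $\C(Y)^\iota$.

Write $\C(S)=\C(\Sigma)(y)$, where $y^2$ has divisor $\phi(B)-6\ell$ for a line $\ell\subset\Sigma$. By (i), $\C(Y)^\iota=\C(Q)(y_1y_2)$, where $y_i=y(x_i)$. For an irreducible curve $\Gamma\subset\pr^3$, let $\mathrm{Ch}(\Gamma)\subset Q$ be the prime divisor of lines meeting it. A general such line meets $\Gamma$ only once. The function $(y_1y_2)^2$ is the product of the values of $y^2$ at the two points where a line meets $\Sigma$. Its divisor on $Q$ is therefore
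\[
\mathrm{Ch}(\phi(B))-6\,\mathrm{Ch}(\ell).
\]
So the double cover is branched exactly along $\mathrm{Ch}(\phi(B))$.
\end{proof}

\end{document}
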